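\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\ket}[1]{|#1\rangle}

\title{On the Cost of Fabrication Defects in\\ Planar Quantum Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a square array of noisy qubits in which each qubit and each coupler is permanently dead with some constant probability. We prove that, whenever the working components percolate, an $n\times n$ array can with high probability emulate every circuit on a perfect $\Omega(n)\times\Omega(n)$ array with constant slowdown. The emulation turns local stochastic Pauli noise of strength $p$ into noise of the same kind and of strength $O(\sqrt p)$. When the working components do not percolate, no such emulation exists. Hence every planar fault-tolerance scheme for this noise keeps its asymptotic overhead up to the percolation threshold. In particular, a logical qubit can be stored with error $e^{-\Omega(n)}$ per round, whereas the known threshold theorem for defective arrays needs a very small defect rate and gives a stretched exponential. The proof stretches the emulated grid around the defects, at all scales at once, so that no edge becomes long without also acquiring a wide corridor. Each corridor then carries a constant-time link whose error does not depend on its length.
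\end{abstract}

\section{Introduction}

\subsection{Background}

A planar array of qubits with nearest-neighbor gates can compute reliably if its noise is below a constant threshold~\cite{AB,Got00,DKLP}. These theorems assume that every component works most of the time. A large chip will also contain components that never work. Stace \emph{et al.}~\cite{SBD} adapted the surface code to lost qubits by merging its checks into larger ones. This approach was studied numerically for fabrication defects in~\cite{Nag,Auger}, where the construction of~\cite{Auger} ceases to support a code at defect rates of roughly $15\%$. It has since been refined (see, e.g., \cite{LUCI,Snakes}) and tested on hardware~\cite{Drouet}. Rigorous results are fewer. Bomb\'in~\cite{Bombin} showed that single-shot codes, which require three or more dimensions, tolerate fabrication faults. In the plane, Strikis, Benjamin and Brown~\cite{SBB} obtained the first threshold theorem, by measuring the checks around each cluster of defects on a schedule matched to its size. Their theorem is specific to the surface code, uses a phenomenological noise model, requires the defect rate to be below a very small constant, and bounds the logical error by a stretched exponential in the size of the code. One could instead run a one-dimensional scheme~\cite{AB,Got00} along a long path of working qubits, but this gives up the two-dimensional geometry. Two questions remain: must defects cost more than a \textbf{constant factor}, and if not, up to \textbf{what defect rate}?

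The classical counterpart of the first question has a long history. Greene and El Gamal~\cite{GE} showed that wiring a constant fraction of a randomly faulty $n\times n$ array into a square grid forces some wires to have length $\Omega(\sqrt{\log n})$. Building on~\cite{Kak}, Cole, Maggs and Sitaraman~\cite{CMS} nevertheless emulated a perfect array with constant slowdown, by letting several processors repeat the same computation. That remedy is unavailable for quantum states, which cannot be copied. Moreover, in a noisy array a long wire accumulates errors as well as delay.

Long wires can be protected. Raussendorf, Bravyi and Harrington~\cite{RBH} generated long-range entanglement in constant time on a noisy three-dimensional lattice, and Choe and K\"onig~\cite{CK} used many such buses in parallel for routing, at a polynomial cost in qubits. Following a sketch in~\cite{Per}, Harley and K\"onig~\cite{HK} recently obtained a constant-time, constant-fidelity link in a defect-free planar strip whose width is polylogarithmic in its length. Such a link needs room, and in our problem the long wires are bunched around the defects, where room is scarce. To our knowledge, no constant-overhead emulation of a perfect quantum array by a defective one was known at any positive defect rate.

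\subsection{Contributions}

We answer both questions, in the usual setting where the defects are located in advance and classical processing is noiseless and fast.

1) For sparse defects, we emulate \emph{arbitrary} circuits with constant overhead in space, time and noise strength (Theorem~\ref{thm:sparse}). The main new step is a map of the plane that enlarges the cells of the emulated grid near the defects. It shrinks no distance by more than a factor of two, and the length of each cell stays polynomial in its width. Every edge thereby receives a corridor wide enough for a protected link, and each point lies in a bounded number of corridors. The link is a version of the one in~\cite{HK}, rebuilt so that it can be laid out among obstacles of all smaller sizes.

2) The same conclusion, with noise strength $O(\sqrt p)$, holds for \emph{every} defect rate at which the working components percolate (Theorem~\ref{thm:main}). It fails at every other rate (Theorem~\ref{thm:converse}). For example, if only couplers fail, constant overhead is possible exactly when they fail with probability less than $1/2$.

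3) As a consequence, planar fault-tolerance schemes transfer to defective chips unchanged. For the surface code this gives an exponentially small logical error under circuit-level noise, throughout the supercritical regime (Corollary~\ref{cor:memory}).

\subsection{Organization}

Section~\ref{sec:model} defines the devices, the noise and the notion of emulation. Section~\ref{sec:sparse} treats sparse defects, and Section~\ref{sec:super} extends the result to the percolation threshold and proves the converse. Section~\ref{sec:ft} derives the consequences for fault tolerance, and Section~\ref{sec:concl} concludes. Two auxiliary lemmas and the analysis of the encoding gadgets are in the appendices.

\section{Device Models}
\label{sec:model}

We write $B(y,\rho)$ for the closed Euclidean disc of center $y$ and radius $\rho$. An event holds with high probability (w.h.p.) if it fails with probability $n^{-\omega(1)}$.

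\subsection{Chips, Circuits and Noise}

A \emph{chip} of side $n$ has one qubit on each site of $\{1,\dots,n\}^2$ and one coupler on each nearest-neighbor edge. In the \emph{perfect} chip all of them work. In the \emph{defective} chip each qubit is dead with probability $f_q$ and each coupler with probability $f_c$, independently. Dead components cannot be used, and their positions are known. An edge is \emph{open} if its coupler and both of its qubits work. Let $\theta$ be the probability that the origin lies in an infinite open cluster when the model is extended to $\ZZ^2$. If $f_q=0$, then $\theta>0$ exactly when $f_c<1/2$. If $f_c=0$, the critical value of $f_q$ is numerically about $0.41$~\cite{Grim}.

A \emph{circuit} of depth $T$ consists of $T$ steps. Each step has a matching of open edges, fixed in advance. Every matched pair undergoes a two-qubit operation, and every other working qubit a one-qubit operation. Operations include unitaries, resets, measurements and idling. Their choice may depend on earlier outcomes through noiseless classical computation, which is not counted in the depth.

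A \emph{slot} is a pair (qubit, step). A \emph{fault pattern} assigns two Pauli operators to each slot, which act just before and just after the operation. A slot is \emph{faulty} if either is nontrivial. A random fault pattern is \emph{noise of strength $p$} if
\begin{equation}
\Pr\{\text{all slots in } S \text{ are faulty}\}\le p^{|S|}\quad\text{for every set } S \text{ of slots}.
\end{equation}
This is local stochastic Pauli noise, as in~\cite{BGKT,HK}. It allows correlations in space and time. Independent Pauli failures of all operations with probability $q$ form noise of strength $\sqrt q$.

\subsection{Station Grids}

A \emph{station grid} of side $n$ has a station of $Q$ qubits on each site of $\{1,\dots,n\}^2$. A known random set $D$ of stations is dead, and we assume only that
\begin{equation}\label{eq:sparse}
\Pr\{S\subseteq D\}\le f^{|S|}\quad\text{for every set } S \text{ of stations}.
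\end{equation}
A two-qubit operation may act on any two qubits that lie in the same working station or in adjacent working stations. Circuits and noise are otherwise defined as above.

\subsection{Emulation}

We say that a host device \emph{emulates} a guest device with slowdown $\tau$ and noise map $g$ if the following holds. Each guest qubit $x$ has its own host qubit $h(x)$. Each guest circuit $\Cc$ of depth $T$ can be compiled into a host circuit $\Cc'$ of depth at most $\tau T$, and each fault pattern $E$ of $\Cc'$ determines a fault pattern $E'$ of $\Cc$, such that
\begin{itemize}
\item for any input placed on the qubits $h(x)$, with all other host qubits in $\ket0$, running $\Cc'$ with faults $E$ yields the same joint state of the guest qubits and the guest measurement outcomes as running $\Cc$ with faults $E'$; and
\item if $E$ is noise of strength $p$, then $E'$ is noise of strength $g(p)$.
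\end{itemize}
Emulations can be composed.

\section{Sparse Defects}
\label{sec:sparse}

In this section the host is a station grid with small $f$. The guest is the perfect chip on the central $\lfloor n/2\rfloor\times\lfloor n/2\rfloor$ square of lattice points, whose vertices and edges we call \emph{virtual}. The construction has four steps.
\begin{enumerate}
\item Lemma~\ref{lem:islands} sorts the dead stations into well separated \textbf{islands} of increasing size.
\item Lemma~\ref{lem:stretch} stretches the plane around the islands, and Lemma~\ref{lem:corridor} uses this to give each virtual edge a \textbf{corridor}.
\item Lemmas~\ref{lem:encode} and~\ref{lem:layout} place in each corridor a \textbf{link} whose error is independent of its length.
\item Lemma~\ref{lem:oneshot} runs each link in \textbf{constant time}.
\end{enumerate}
These steps are assembled in Theorem~\ref{thm:sparse}.

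Let $G$ be the absolute constant of Lemma~\ref{lem:encode} below. Put $L_0=1$ and $L_1=(300G)^2$. For $k\ge1$, let
\begin{equation}
Z_k=(100\cdot2^kL_k)^{3/2},\qquad \nu_k=L_k/L_{k-1},
\end{equation}
and let $L_{k+1}$ be the least multiple of $L_k$ that is at least $1000Z_k$. Then, for all $k\ge1$,
\begin{equation}\label{eq:scales}
\nu_k\ge300G,\qquad \sum_{i=1}^{k}L_i\le\sum_{i=1}^{k}Z_i\le\frac{L_{k+1}}{500},\qquad \log L_k=O\big((3/2)^k\big).
\end{equation}
It matters several times below that $3/2<2$. A \emph{$k$-block} is a closed square $L_kz+[-\frac12,L_k-\frac12]^2$ with $z\in\ZZ^2$. Thus a $0$-block holds one station, and a $k$-block is a $\nu_k\times\nu_k$ array of $(k-1)$-blocks. Two blocks are \emph{adjacent} if they share a side.

We use the standard hierarchical decomposition of a sparse random set~\cite{Gacs,DRS,BH}. Put $D_0=D$. A station $z\in D_{k-1}$ has \emph{level $k$} if no station of $D_{k-1}$ is at a distance in $(L_k/10,\,10Z_k]$ from $z$. Let $D_k$ be what remains of $D_{k-1}$ after these stations are removed. Two stations of level $k$ are either within $L_k/10$ of each other or more than $10Z_k$ apart. They therefore fall into \emph{islands} of diameter at most $L_k/10$, at mutual distance more than $10Z_k$. We choose one station of each island as its \emph{center}. Let $H$ be the largest integer with $L_{H+1}\le n/10$.

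\begin{lemma}[Islands]\label{lem:islands}
There is an absolute constant $f_0>0$ such that, if $f\le f_0$, then w.h.p. every dead station has a level, and this level is at most $H$.
\end{lemma}
\begin{IEEEproof}
Let $\Wc_0(z)=\{\{z\}\}$. Let $\Wc_k(z)$ consist of the sets $U\cup U'$ with $U\in\Wc_{k-1}(z)$, $U'\in\Wc_{k-1}(z')$ and $L_k/10<|z-z'|\le10Z_k$. By induction, if $z\in D_k$ then $D$ contains a member of $\Wc_k(z)$. By~\eqref{eq:scales}, the members of $\Wc_{k-1}(z)$ lie within $L_k/50$ of $z$. Hence $U$ and $U'$ above are disjoint, and every member of $\Wc_k(z)$ has $2^k$ elements.

The number $t_k=|\Wc_k(z)|$ satisfies $t_k\le(21Z_k)^2t_{k-1}^2$. Since $\sum_k2^{-k}\log Z_k<\infty$, we get $t_k\le A^{2^k}$ for an absolute constant $A$. With $f_0=1/(2A)$, \eqref{eq:sparse} gives
\[
\Pr\{D_H\ne\emptyset\}\le n^2\,2^{-2^H}.
\]
Finally, $L_{H+2}>n/10$ and~\eqref{eq:scales} imply $2^H=\Omega\big((\log n)^{\log2/\log1.5}\big)$, and this exponent exceeds $1$.
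\end{IEEEproof}

From now on we fix a set $D$ with the property in Lemma~\ref{lem:islands}, and take $n$ large. In the next lemma, (ii) says that a stretched cell is larger than the islands it meets, and (iii) says that it cannot be long without being wide.

\begin{lemma}[Stretching the Plane]\label{lem:stretch}
There is a homeomorphism $\Phi$ of $\RR^2$ with the following properties.
\begin{enumerate}
\item[(i)] $|\Phi(y)-y|\le n/10$ for all $y$.
\item[(ii)] For every center $c$ of level $k$, the set $\Phi^{-1}(B(c,6L_k))$ has diameter at most $1$.
\item[(iii)] For every $y$ there is $\Lambda(y)\ge1$ such that
\[
B\big(\Phi(y),\tfrac32\Lambda(y)\big)\subseteq\Phi(B(y,3)),\qquad
\Phi(B(y,4))\subseteq B\big(\Phi(y),4\Lambda(y)^{39}\big).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $1\le k\le H$, put
\[
\eta_k=2^{-k-1},\qquad \varphi_k(\rho)=50L_k\max(\rho,1)^{-2/3},
\]
so that $\varphi_k(Z_k)=\eta_k$. The discs $B(c,Z_k)$ around the centers of level $k$ are disjoint, and we call them \emph{zones}. In the zone of $c$, define
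\[
\psi_k(y)=\varphi_k(|y-c|),\qquad \Phi_k(y)=y+(\psi_k(y)-\eta_k)(y-c).
\]
Outside the zones, put $\psi_k(y)=\eta_k$ and $\Phi_k(y)=y$. The radial profile $\rho\mapsto\rho(1-\eta_k+\varphi_k(\rho))$ is increasing and fixes $0$ and $Z_k$. So $\Phi_k$ is a homeomorphism, and it moves points by at most $Z_k$. We set
\[
\Phi=\Phi_1\circ\Phi_2\circ\cdots\circ\Phi_H,
\]
and (i) follows from~\eqref{eq:scales}.

Off finitely many circles, the Jacobian matrix of $\Phi_k$ is symmetric. In a zone its tangential eigenvalue is $1-\eta_k+\psi_k$, and its radial eigenvalue is either the same or $1-\eta_k+\psi_k/3$. Everywhere, then, the eigenvalues lie in $[1-\eta_k+\psi_k/3,\,1+\psi_k]$. Integrating along the segment $[y,y']$ with respect to arc length gives
\begin{equation}\label{eq:twopoint}
\int_{[y,y']}\Big(1-\eta_k+\frac{\psi_k}{3}\Big)\le|\Phi_k(y')-\Phi_k(y)|\le\int_{[y,y']}(1+\psi_k),
\end{equation}
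where the lower bound is obtained by projecting onto the direction of $y'-y$. Since $\prod_k(1-\eta_k)\ge\frac12$, any composition of distinct maps $\Phi_k^{-1}$ is $2$-Lipschitz.

To prove (ii), apply $\Phi_1^{-1},\dots,\Phi_H^{-1}$ in turn to $B(c,6L_k)$. The first $k-1$ maps send it into $B(c,7L_k)$, by~\eqref{eq:scales}. On $B(c,1)$ the map $\Phi_k$ is a dilation about $c$ by a factor of at least $50L_k$, so $\Phi_k^{-1}$ sends $B(c,7L_k)$ into $B(c,7/50)$. The remaining maps at most double the diameter.

To prove (iii), we claim that for all $y$ and $0<\rho\le\rho'$ there is $\lambda\ge1$ with
\begin{equation}\label{eq:onestep}
B\big(\Phi_k(y),(1-\eta_k)\lambda\rho\big)\subseteq\Phi_k(B(y,\rho)),\qquad
\Phi_k(B(y,\rho'))\subseteq B\big(\Phi_k(y),\lambda^{39}\rho'\big).
\end{equation}
Let $\mu$ be the minimum of $\psi_k$ on $B(y,\rho')$, and put $\lambda=1+\mu/3$. If $|y'-y|>\rho$, the first $\rho$ units of $[y,y']$ already contribute at least $(1-\eta_k)\lambda\rho$ to the left side of~\eqref{eq:twopoint}. As $\Phi_k$ is onto, the first inclusion follows. If $|y'-y|\le\rho'$, extend $[y,y']$ to length $\rho'$. By Lemma~\ref{lem:average} in Appendix~\ref{app:lemmas}, the right side of~\eqref{eq:twopoint} is at most $(1+13\mu)\rho'\le\lambda^{39}\rho'$. This proves the claim.

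Now start from $(\rho,\rho')=(3,4)$ and apply~\eqref{eq:onestep} for $k=H,H-1,\dots,1$. Each time, replace $y$ by its image and $(\rho,\rho')$ by $((1-\eta_k)\lambda\rho,\lambda^{39}\rho')$, which preserves $\rho\le\rho'$. Taking $\Lambda(y)$ to be the product of the factors $\lambda$ gives (iii).
\end{IEEEproof}

Call a $k$-block \emph{clean} if it contains no dead station of level greater than $k$. A clean $0$-block is a working station.

\begin{lemma}[Corridors]\label{lem:corridor}
Each virtual vertex $x$ can be given a station $u(x)$, and each virtual edge $e=\{x,x'\}$ a level $j\ge0$ and a \emph{corridor}, i.e., a path of $N$ distinct, successively adjacent $j$-blocks from the one containing $u(x)$ to the one containing $u(x')$, such that the following hold.
\begin{enumerate}
\item[(a)] The blocks of the corridor are clean.
\item[(b)] $N\le A^{2^j}$ for an absolute constant $A$.
\item[(c)] For each $k\ge1$, the $3\times3$ array of $k$-blocks centered on the one containing $u(x)$ has no dead station of level $k$.
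\item[(d)] All corridors lie in the station grid, and each station lies in at most $500$ of them.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Draw each virtual vertex $x$ at $\Phi(x)$ and each virtual edge $e$ as the curve $\Phi(e)$. For $k=H,\dots,1$, treat the disjoint discs $B(c,5L_k)$ around the centers of level $k$ as follows. Move every vertex inside such a disc to its boundary. For every curve that visits the disc, replace the part between the first and last visits by an arc of the boundary, keeping the curve attached to its endpoints. Let $z_x$ and $\gamma_e$ be the final positions of $x$ and $e$, and let $u(x)$ be a station whose $0$-block contains $z_x$.

A point added to a curve at stage $i$ is within $10L_i$ of a point that was on this curve before that stage, and $10\sum_{1\le i<k}L_i\le L_k/50$. This has two consequences. First,
\begin{equation}\label{eq:far}
\gamma_e \text{ is at distance at least } 4L_k \text{ from every dead station of level } k.
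\end{equation}
Second, tracing a point of $\gamma_e$ back through the stages shows that it lies on $\Phi(e)$ or in some disc $B(c,6L_k)$ that meets $\Phi(e)$. By Lemma~\ref{lem:stretch}(ii), the set $Y=\Phi^{-1}(\gamma_e)$ lies within distance $1$ of the unit segment $e$. So $Y\subseteq B(x,2)$, and $Y$ has diameter at most $3$.

Let $j$ be the largest integer such that $L_j\le\Lambda(y)$ for all $y\in Y$. Then $\Lambda(y_0)<L_{j+1}$ for some $y_0\in Y$. The closed $j$-blocks that meet $\gamma_e$ are connected under adjacency, and they include the blocks containing $u(x)$ and $u(x')$. We take a shortest path among them as the corridor.

Properties (a) and (c) follow from~\eqref{eq:far}, because $2\sqrt2<4$. By Lemma~\ref{lem:stretch}(iii), $\gamma_e\subseteq\Phi(B(y_0,4))$ lies in a disc of radius $4L_{j+1}^{39}$. Hence $N\le(8L_{j+1}^{39}+2)^2$, and~\eqref{eq:scales} gives (b). A corridor block contains $\Phi(y)$ for some $y\in Y$, and its diameter is $\sqrt2L_j\le\frac32\Lambda(y)$. It therefore lies in $\Phi(B(y,3))\subseteq\Phi(B(x,5))$. By Lemma~\ref{lem:stretch}(i), this set is inside the station grid. Also, a station $z$ can lie only in corridors of edges with an endpoint in $B(\Phi^{-1}(z),5)$, and there are at most $4\cdot121$ such edges. This proves (d).
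\end{IEEEproof}

We next describe what is placed in a corridor. Consider a finite acyclic network of \emph{locations} joined by directed one-qubit \emph{wires}. Two locations, the \emph{input} and the \emph{output}, are called \emph{terminals}. Each other location is a preparation of $\ket0$ or $\ket+$, an identity, a CNOT, or a destructive $X$ or $Z$ measurement. Noiseless Pauli corrections that depend on earlier outcomes may be applied on the wires. A fault at a location applies Pauli operators to its incident wires.

Such a network $\Cc$ is a \emph{link} if, under every fault pattern $E$, it acts from input to output as a Pauli operator $\sigma(E)$, and $\sigma(E)=I$ when there are no faults. (Phases are ignored.) A \emph{certificate} is a family $\Fc$ of nonempty sets of locations such that $\sigma(E)=I$ unless all locations of some $S\in\Fc$ are faulty. Following the bookkeeping of~\cite{HNP}, we put
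\begin{equation}
W(\Cc,\varepsilon)=\min_{\Fc}\sum_{S\in\Fc}\varepsilon^{|S|},
\end{equation}
where the minimum is over certificates.

\begin{lemma}[One Level of Encoding]\label{lem:encode}
There is an absolute integer $G$ with the following property. Every link $\Cc$ can be transformed into a link $\widehat\Cc$ in which each location has an \emph{owner} in $\Cc$, such that
\begin{itemize}
\item each location of $\Cc$ owns at most $G$ locations, and the old input and output own the new input and output, respectively;
\item the owners of the two ends of any wire are equal or joined by a wire; and
\item $W(\widehat\Cc,\varepsilon)\le2G\varepsilon+W(\Cc,5G^2\varepsilon^2)$ for all $\varepsilon\ge0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:encode}.
\end{IEEEproof}

The linear term comes from the unprotected encoder and decoder at the two ends. When the lemma is iterated, the later linear terms are evaluated at a rapidly decreasing $\varepsilon$, so their sum converges. This idea goes back to~\cite{KL}.

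\begin{lemma}[A Link in Each Corridor]\label{lem:layout}
For each ordered pair $(x,x')$ of adjacent virtual vertices there is a link $\Cc_0$ whose locations are placed on working stations of their corridor, at most $9$ per station. Its input is at $u(x)$, its output is at $u(x')$, and every wire joins equal or adjacent stations. Moreover, $W(\Cc_0,\varepsilon)\le2A\varepsilon$ for all $\varepsilon\le1/(2A)$, where $A$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
For $k=j,j-1,\dots,0$ we construct a link $\Cc_k$ with the following invariant. Its locations are placed on clean $k$-blocks inside the corridor, at most $9$ per block. Its wires join equal or adjacent blocks, and its terminals are in the blocks containing $u(x)$ and $u(x')$. For $\Cc_j$ we take a chain from input to output, with an identity in each intermediate block of the corridor. Then $W(\Cc_j,\varepsilon)\le(N+1)\varepsilon$.

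Given $\Cc_k$ with $k\ge1$, form $\widehat\Cc_k$. Below, rows and columns are rows and columns of $(k-1)$-blocks. Put the new terminals in the $(k-1)$-blocks containing $u(x)$ and $u(x')$. Place the other locations one at a time. If the owner of a location is in the $k$-block $\beta$, put the location in a $(k-1)$-block of $\beta$ whose row and column
\begin{enumerate}
\item[1)] contain no dead station of level $k$ within the $3\times3$ array of $k$-blocks around $\beta$, and
\item[2)] differ from those of all non-terminal locations already placed in the $5\times5$ array around $\beta$.
\end{enumerate}
At most one island of level $k$ meets the $3\times3$ array, so the first condition excludes at most $\nu_k/10+2$ rows. The second excludes at most $25\cdot9G$ rows. The same holds for columns, and $\nu_k\ge300G$, so a choice exists. The terminals satisfy the first condition by Lemma~\ref{lem:corridor}(c).

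Route each wire along the row of its tail to the column of its head, and then along that column. Insert an identity location in each intermediate $(k-1)$-block. This defines $\Cc_{k-1}$. The route stays in the one or two clean $k$-blocks that contain its ends. By the first condition, all $(k-1)$-blocks on it are clean. By the second condition, the wires that use a given $(k-1)$-block on their horizontal leg come from at most one non-terminal location, which has at most two outgoing wires, or from the input. So there are at most $3$ of them, and likewise at most $3$ for the vertical legs. The block also holds at most one non-terminal location of $\widehat\Cc_k$ and two terminals. The total is at most $9$, and the invariant is restored.

Each wire received at most $3\nu_k$ identities, and a fault at one of them is equivalent to a fault at the tail of the wire. Each location of $\widehat\Cc_k$ thus stands for at most $6\nu_k+1\le7\nu_k$ locations of $\Cc_{k-1}$, and these sets are disjoint. By Lemma~\ref{lem:encode},
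\[
W(\Cc_{k-1},\varepsilon)\le W(\widehat\Cc_k,7\nu_k\varepsilon)\le14G\nu_k\varepsilon+W(\Cc_k,245G^2\nu_k^2\varepsilon^2).
\]
Put $\varepsilon_0=\varepsilon$ and $\varepsilon_k=245G^2\nu_k^2\varepsilon_{k-1}^2$. Since $\sum_k2^{-k}\log\nu_k<\infty$, we have $\varepsilon_k\le(A'\varepsilon)^{2^k}$ for an absolute constant $A'$. Using~\eqref{eq:scales} and Lemma~\ref{lem:corridor}(b), we obtain, for a suitable absolute constant $A$,
\[
W(\Cc_0,\varepsilon)\le\sum_{k=1}^{j}14G\nu_k\varepsilon_{k-1}+(N+1)\varepsilon_j\le\sum_{k=0}^{j}(A\varepsilon)^{2^k}.
\]
The last sum is at most $2A\varepsilon$ when $A\varepsilon\le\frac12$.
\end{IEEEproof}

The depth of $\Cc_0$ is not bounded. As in~\cite{Per,HK}, we remove it by gate teleportation~\cite{GC}.

\begin{lemma}[Running a Link in Constant Time]\label{lem:oneshot}
The link $\Cc_0$ can be executed on the station grid in $O(1)$ steps, using $O(1)$ qubits in each station of its corridor. The slots used can be partitioned among the locations of $\Cc_0$, with $O(1)$ slots each, so that a fault in a slot is equivalent to a fault at its location.
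\end{lemma}
\begin{IEEEproof}
For each wire $w$, reset a qubit $s_w$ at the station of its tail and a qubit $r_w$ at the station of its head, and make them a Bell pair. Next, apply all locations simultaneously. Each acts on the qubits $r_w$ of its incoming wires, except that a preparation acts on a fresh qubit and the input holds the qubit to be sent. Then, for each wire $w$, measure the qubit leaving its tail together with $s_w$ in the Bell basis. All of this takes $O(1)$ steps.

These operations do not depend on any outcome, and operations on different qubits commute. We may therefore regard them as performed in the causal order of $\Cc_0$. In that order they carry out $\Cc_0$ without its corrections, with a known Pauli operator on each wire due to teleportation. All locations are Clifford operations. So these Pauli operators and the omitted corrections can be propagated classically, in causal order, adjusting the measurement outcomes on the way. One final step applies the resulting Pauli operator to the output qubit.

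Assign to each location the slots of the qubits $r_w$ of its incoming wires, the qubits $s_w$ of its outgoing wires, and its fresh or input qubit. A Pauli error on a Bell pair, or on the two qubits entering a Bell measurement, is equivalent to a Pauli error on the corresponding wire. Hence a fault in any of these slots amounts to Pauli errors on wires incident to the location.
\end{IEEEproof}

\begin{theorem}\label{thm:sparse}
There are absolute constants $Q$, $f_0>0$, $\tau$ and $K$ such that, if $f\le f_0$, the station grid of side $n$ w.h.p. emulates the perfect chip of side $\lfloor n/2\rfloor$ with slowdown $\tau$ and noise map $g(p)=Kp$.
\end{theorem}
\begin{IEEEproof}
Assume the event of Lemma~\ref{lem:islands}. Give each virtual vertex $x$ a qubit $h(x)$ in the station $u(x)$, and give each link its own qubits. By Lemmas~\ref{lem:corridor}(d) and~\ref{lem:oneshot}, a constant $Q$ suffices.

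Consider step $t$ of the guest circuit. For each matched pair $\{x,x'\}$, send the qubit of $x$ to $u(x')$ through one link, apply the prescribed operation there, send it back through the reverse link, and swap it into $h(x)$. Apply the one-qubit operations in place. All of this is done in parallel, in a constant number $\tau$ of steps.

Each use of a link applies a Pauli operator that is determined by its faults. Charge it to the guest slot $(x,t)$ of the qubit being sent. The guest qubit $x$ also occupies $O(1)$ host slots outside the links. A fault in one of them is a Pauli operator before or after the guest operation, and we charge it to $(x,t)$ too. Faults elsewhere have no effect, since link qubits are reset before use. This defines $E'$ and proves the first requirement of emulation.

By Lemmas~\ref{lem:layout} and~\ref{lem:oneshot}, for $p$ below an absolute constant there is a family $\Fc_{x,t}$ of sets of host slots such that $(x,t)$ is faulty only if all slots of some member are faulty, and
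\[
\sum_{U\in\Fc_{x,t}}p^{|U|}\le Kp.
\]
The families of different guest slots involve disjoint sets of host slots. So, for any set $S$ of guest slots, a union bound over the choices of one member from each family gives
\[
\Pr\{\text{all slots in } S \text{ are faulty}\}\le\prod_{(x,t)\in S}\;\sum_{U\in\Fc_{x,t}}p^{|U|}\le(Kp)^{|S|}.
\]
After enlarging $K$, this bound is trivial for the remaining values of $p$.
\end{IEEEproof}

We add three comments on this result.

1) Only~\eqref{eq:sparse} was assumed about the dead stations, so correlated defects are allowed.

2) The guest qubits are not encoded, so they cannot wait for a slow repeater without decohering. This is why the links must run in constant time. Giving every edge the width needed by the longest link would cost a factor that grows with $n$. The map $\Phi$ avoids this by providing width only near the islands.

3) The classical work of the emulator consists of parities and three-bit majorities. The correction for a link depends only on outcomes in its corridor, and takes a number of operations linear in the size of the link.

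\section{Defects up to the Percolation Threshold}
\label{sec:super}

We return to the chip with one qubit per site. A block argument reduces every supercritical defect rate to the setting of Section~\ref{sec:sparse}.

\begin{lemma}[Building Stations]\label{lem:coarse}
Suppose $\theta>0$, and fix $Q$ and $f>0$. The defective chip of side $n$ determines a station grid of side $\Omega(n)$ satisfying~\eqref{eq:sparse}, which it emulates with slowdown $O(1)$ and noise map $O(\sqrt p)$. The implied constants depend only on $f_q$, $f_c$, $Q$ and $f$.
\end{lemma}
\begin{IEEEproof}
The law of the open edges is invariant under the symmetries of $\ZZ^2$, and it is positively associated by the Harris inequality~\cite{Grim}. Since $\theta>0$, an infinite cluster exists almost surely. So, with probability tending to $1$ as $s\to\infty$, an open path joins $[-s,s]^2$ to the boundary of $[-3s,3s]^2$. Such a path crosses, in the short direction, one of the four $6s\times2s$ rectangles that form the annulus between these squares. By symmetry and positive association, each of these crossings has probability tending to $1$. By Lemma~\ref{lem:rsw} in Appendix~\ref{app:lemmas}, the same is true of crossings in the long direction.

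To $z\in\ZZ^2$ attach eight rectangles, translated by $8sz$: the four above, and the four rotations of $[s,7s]\times[-s,s]$ about the origin. Declare the station $z$ to be working if all eight are crossed in the long direction. This fails with a probability $\delta$ that tends to $0$ as $s\to\infty$. The event depends only on $8sz+[-7s,7s]^2$, so stations that are congruent modulo $2$ are independent. Thus $\Pr\{S\subseteq D\}\le\delta^{|S|/4}$. Fix $s$ with $\delta^{1/4}\le f$ and $6s\ge Q$, and keep the stations whose rectangles lie in the chip.

For a working station, the first four crossings form a connected set of at least $6s$ sites in $8sz+[-3s,3s]^2$. We store its $Q$ qubits there. These sets are disjoint, and the sets of adjacent working stations are joined by a crossing of their common rectangle. To perform a two-qubit operation, swap one qubit along an open path until it is next to the other, apply the operation, and undo the swaps. This takes place inside $8sz+[-11s,11s]^2$. Each such box meets $O(1)$ others and hosts $O(1)$ operations per step. So one step of the station grid can be carried out in a constant number $\tau$ of steps of the chip.

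During these $\tau$ steps, each station qubit follows a predetermined trajectory and undergoes exactly one guest operation. A Pauli error on it can be moved through the swaps to just before or just after that operation. A host slot affects at most two guest slots, namely those of the qubits occupying its site before and after the step. A guest slot is affected by at most $2\tau$ host slots. Hence all guest slots of a set $S$ are faulty with probability at most $(2\tau)^{|S|}p^{|S|/2}$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
If $\theta>0$, there are constants $a>0$, $\tau$ and $K$, depending only on $f_q$ and $f_c$, such that the defective chip of side $n$ w.h.p. emulates the perfect chip of side $\lfloor an\rfloor$ with slowdown $\tau$ and noise map $g(p)=K\sqrt p$.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:coarse} with the constants $Q$ and $f_0$ of Theorem~\ref{thm:sparse}, and compose the two emulations.
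\end{IEEEproof}

The percolation condition cannot be weakened, even if time is free and there is no noise.

\begin{theorem}\label{thm:converse}
Suppose $\theta=0$, and fix $a>0$. With probability tending to $1$, the defective chip of side $n$ does not emulate any perfect chip of side $m\ge an$, for any slowdown and any noise map with $g(0)=0$.
\end{theorem}
\begin{IEEEproof}
Let $\pi(t)$ be the probability that the open cluster of the origin has at least $t$ sites. Then $\pi(t)\to0$ as $t\to\infty$. By Markov's inequality, the chip contains a cluster of at least $a^2n^2$ sites with probability at most $\pi(a^2n^2)/a^2\to0$. If there is no such cluster, some two qubits $h(x)$ and $h(x')$ lie in different clusters. Different clusters interact only through classical communication, so no circuit entangles them starting from a product state. The perfect chip, however, can prepare a Bell pair on $x$ and $x'$.
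\end{IEEEproof}

\section{Fault Tolerance on Defective Chips}
\label{sec:ft}

Theorem~\ref{thm:main} makes no assumption about the guest circuit. It can therefore be applied to a fault-tolerance scheme as a black box.

\begin{corollary}\label{cor:transfer}
Let $\theta>0$. Suppose that a circuit of depth $T$ on the perfect chip of side $m$ performs some task with error at most $\delta$ under all noise of strength $p_*$. Then, w.h.p. over the defects, a circuit of depth $O(T)$ on a defective chip of side $O(m)$ performs the same task with error at most $\delta$ under all noise of strength $(p_*/K)^2$.
\end{corollary}
\begin{IEEEproof}
Use Theorem~\ref{thm:main} with $n=\lceil m/a\rceil$.
\end{IEEEproof}

In particular, the planar schemes for universal computation in~\cite{AB,Got00} keep a positive threshold, and their space and time overheads change only by constant factors. For memories we use the following known fact~\cite{DKLP,Fowler} (see~\cite{Got14} for local stochastic noise). On a perfect chip of side $O(d)$, the surface code of distance $d$ runs $T$ rounds of syndrome extraction in depth $O(T)$. If the noise strength is below an absolute constant, the probability that decoding fails, given a final noiseless round, is at most $Te^{-\Omega(d)}$. Taking $d=\Theta(n)$ in Corollary~\ref{cor:transfer} gives the next result.

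\begin{corollary}\label{cor:memory}
Let $\theta>0$. There are constants $p_0,b>0$ such that, w.h.p. over the defects, the chip of side $n$ stores a logical qubit for any number $T$ of constant-depth rounds with failure probability at most $Te^{-bn}$, under all noise of strength $p_0$.
\end{corollary}

Compared with~\cite{SBB}, the exponent is linear in the side of the chip, every operation is noisy, and the defect rate may be anywhere below the percolation threshold.

\section{Conclusion}
\label{sec:concl}

We showed that random fabrication defects cost a planar quantum processor only constant factors in space and time, and that a positive noise threshold survives, exactly when the working components percolate. The emulated grid was stretched around the defects so that the length of each edge is polynomial in the width of its corridor. A concatenated link, laid out on defect-free rows and columns and run by teleportation, then made every edge as fast and as reliable as a short one, up to constants.

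Several problems are left open. 1) Our constants are far too large for practice, and we have not determined how they must grow near the percolation threshold. 2) We treated stochastic Pauli noise, and an extension to coherent noise would be useful. 3) Classical processing was assumed to be noiseless and instantaneous. We do not know whether constant overhead is possible when it is also local and noisy. 4) The defects were static and known in advance. Defects that appear during the computation would require the stretching map to be updated online.

\appendices

\section{Lemmas Used in Sections~\ref{sec:sparse} and~\ref{sec:super}}
\label{app:lemmas}

\begin{lemma}\label{lem:average}
Let $\psi_k$ be as in the proof of Lemma~\ref{lem:stretch}. The mean of $\psi_k$ over a segment of length $\rho$ starting at $y$ is at most $13\min_{B(y,\rho)}\psi_k$.
\end{lemma}
\begin{IEEEproof}
We drop the index $k$, and let $\mu\ge\eta$ denote the minimum. The function $\varphi$ is non-increasing, and
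\begin{equation}\label{eq:doubling}
\varphi(t)\le(t'/t)^{2/3}\varphi(t')\quad\text{for } 0<t\le t'.
\end{equation}
By monotonicity, the integral of $\varphi(|\cdot-c|)$ over any segment of length $\ell$ is at most $2\int_0^{\ell/2}\varphi$.

Suppose first that $\rho\ge Z$. Distinct zones are more than $8Z$ apart, so the segment meets at most $\rho/(8Z)+1\le2\rho/Z$ of them. By~\eqref{eq:doubling}, each contributes at most $2\int_0^Z\varphi\le6Z\eta$ to the integral. The mean is therefore at most $\eta+12\eta\le13\mu$.

Now suppose that $\rho<Z$. Then $B(y,\rho)$ meets at most one zone, and if it meets none the claim is trivial. Let $c$ be the center of that zone, and put $t=|y-c|$. On $B(y,\rho)$ we have $\psi=\max(\eta,\varphi(|\cdot-c|))$, so $\mu\ge\varphi(t+\rho)$. If $t\ge2\rho$, then on the segment
\[
\varphi(|\cdot-c|)\le\varphi(t-\rho)\le3^{2/3}\varphi(t+\rho)\le3\mu.
\]
If $t<2\rho$, the mean of $\varphi(|\cdot-c|)$ is at most
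\[
\frac2\rho\int_0^{\rho/2}\Big(\frac{3\rho}{v}\Big)^{2/3}\varphi(3\rho)\,dv=6\cdot3^{2/3}\,2^{-1/3}\varphi(3\rho)\le10\mu.
\]
In both cases the mean of $\psi$ is at most $\eta+10\mu\le11\mu$.
\end{IEEEproof}

\begin{lemma}[Theorem 1 of~\cite{KST}, aspect ratio $3$]\label{lem:rsw}
There is an increasing homeomorphism $\chi$ of $[0,1]$ with the following property. Consider any positively associated bond percolation measure that is invariant under the symmetries of $\ZZ^2$, and any integer $s\ge1$. If a $6s\times2s$ lattice rectangle is crossed by an open path in the short direction with probability $q$, then it is crossed in the long direction with probability at least $\chi(q)$.
\end{lemma}

\section{Proof of Lemma~\ref{lem:encode}}
\label{app:encode}

We use the nine-qubit Bacon--Shor code with the unverified preparations of~\cite{AC}, error correction by teleportation~\cite{Knill}, and the truncation argument of~\cite{AGP}. The details are included because we need the ownership structure and the certificate.

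\emph{Construction.} A \emph{register} is a $3\times3$ array of qubits. Its code space is the subspace on which the products of $Z$ along the three rows agree, and the products of $X$ along the three columns agree. These common values are the logical operators $\bar Z$ and $\bar X$. The remaining gauge degrees of freedom play no role. Each location of $\Cc$ is replaced by a \emph{core}, as follows.
\begin{itemize}
\item To prepare $\ket0$, put each row in the uniform superposition of even-weight strings, using gates within that row. To prepare $\ket+$, put each column in the state $(\ket{000}+\ket{111})/\sqrt2$, using gates within that column.
\item CNOT and identity are applied position by position.
\item To measure $Z$, measure all nine qubits in the $Z$ basis and return the majority of the three row parities. To measure $X$, use the $X$ basis and the columns.
\item The core of the input is a new input at position $(1,1)$, followed by an encoder. The encoder prepares $(2,1)$ and $(3,1)$ in $\ket0$ and applies CNOTs to them from $(1,1)$. It then prepares the other six qubits in $\ket+$ and applies a CNOT from each to the first qubit of its row.
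\item The core of the output is a decoder, followed by a new output at $(1,1)$. The decoder applies CNOTs from $(1,2)$ and $(1,3)$ to $(1,1)$, and then from $(1,1)$ to $(2,1)$ and $(3,1)$. This moves the logical qubit to $(1,1)$. The other eight qubits are measured and ignored.
\end{itemize}
Each wire $w$ of $\Cc$ is replaced by a logical teleportation of the register $\mathsf a$ that leaves the core of its tail. The part $\Pc_w$ prepares fresh registers $\mathsf b$ and $\mathsf c$ in $\ket+$ and $\ket0$ and applies CNOT from $\mathsf b$ to $\mathsf c$. The part $\Mc_w$ applies CNOT from $\mathsf a$ to $\mathsf b$, and measures $\mathsf a$ in the $X$ basis and $\mathsf b$ in the $Z$ basis. The register $\mathsf c$ receives the usual logical Pauli correction, together with any correction that $\Cc$ prescribes on $w$, and enters the core of the head.

A location $v$ of $\Cc$ owns the set $O(v)$ consisting of its core, the parts $\Pc_w$ of its incoming wires, and the parts $\Mc_w$ of its outgoing wires. These sets partition the locations of $\widehat\Cc$, and their sizes are bounded by an absolute constant $G$. The first two claims of the lemma are now immediate.

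\emph{Effect of faults.} Fix a fault pattern $E$, and push each Pauli error forward until it reaches a measurement or the output. Pauli corrections commute with these errors up to phase. What remains is the fault-free quantum network, in which registers stay in the code space, with a fixed set of outcomes flipped and a fixed Pauli operator on the output. In each logical measurement the three unflipped parities equal the logical value. The returned bit is therefore wrong exactly when at least two parities are flipped, and this depends only on $E$. A wrong bit in $\Mc_w$ acts as a Pauli error on $w$. A wrong bit in the core of a measurement acts as a fault at that measurement. So $\widehat\Cc$ with faults $E$ acts as $\Cc$ with a fault pattern $E^*$ determined by $E$, and $\widehat\Cc$ is a link.

Now assume that the terminals of $\Cc$ own no faulty location. The output of $\widehat\Cc$ is reached only by errors from locations owned by the output of $\Cc$, so it carries no extra Pauli operator. We claim that each fault flips at most one parity in any logical measurement. A fault in a preparation of $\ket0$ leaves an error in one row. Multiplying by the stabilizer $Z^{\otimes3}$ of that row if necessary, we may assume that its $Z$ part has weight at most one. Preparations of $\ket+$ are symmetric, and every other fault acts at a single position. Thus the $X$ part of each fault is confined to one row and its $Z$ part to one column. Position-by-position CNOTs preserve this, which proves the claim.

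Errors reach the measurements in $\Mc_w$ only from $O(v)\cup\Pc_w$, where $v$ is the tail of $w$. A wrong bit there requires two faulty locations in this set. Likewise, a wrong bit in the core of a measurement $v$ requires two faulty locations in $O(v)$.

\emph{The certificate.} Visit the non-terminal locations $v$ of $\Cc$ in reverse causal order. Let $O^+(v)$ be the union of $O(v)$ and the parts $\Pc_w$ of those outgoing wires $w$ whose heads are unmarked. \emph{Mark} $v$ if $O^+(v)$ contains at least two faulty locations. Terminals are never marked. The sets $O^+(v)$ of the marked locations are pairwise disjoint, because $\Pc_w$ is counted for the tail of $w$ only when its head is unmarked.

Suppose that $\Mc_w$ returns a wrong bit and the head of $w$ is unmarked. The tail $v$ of $w$ cannot be the input: both faults would then lie in $\Pc_w$, which is owned by the head, so the head would be non-terminal and marked. Hence $O^+(v)\supseteq O(v)\cup\Pc_w$, and $v$ is marked. So every erroneous wire has a marked end. Every measurement with a wrong result is also marked. We may therefore take all faults of $E^*$ to be at marked locations.

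Let $\Fc$ be a certificate for $\Cc$. If $\sigma(E)\ne I$, there are two possibilities. Either one of the at most $2G$ locations owned by the terminals is faulty, or all locations of some $S\in\Fc$ are marked. In the second case, there are pairwise disjoint pairs of faulty locations, one pair for each $v\in S$. The pair of $v$ lies in the union of $O(v)$ and the parts $\Pc_w$ of all its outgoing wires. This is a fixed set of at most $3G$ locations, so there are at most $5G^2$ choices for the pair. These singletons and unions of pairs form a certificate for $\widehat\Cc$, of weight at most
\[
2G\varepsilon+\sum_{S\in\Fc}(5G^2\varepsilon^2)^{|S|}.
\]
Minimizing over $\Fc$ completes the proof.

\begin{thebibliography}{99}

\bibitem{AB} D.~Aharonov and M.~Ben-Or, ``Fault-tolerant quantum computation with constant error rate,'' \emph{SIAM J. Comput.}, vol.~38, 2008.

\bibitem{Got00} D.~Gottesman, ``Fault-tolerant quantum computation with local gates,'' \emph{J. Mod. Opt.}, vol.~47, 2000.

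\bibitem{DKLP} E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill, ``Topological quantum memory,'' \emph{J. Math. Phys.}, vol.~43, 2002.

\bibitem{SBD} T.~M. Stace, S.~D. Barrett, and A.~C. Doherty, ``Thresholds for topological codes in the presence of loss,'' \emph{Phys. Rev. Lett.}, vol.~102, 200501, 2009.

\bibitem{Nag} S.~Nagayama, A.~G. Fowler, D.~Horsman, S.~J. Devitt, and R.~Van Meter, ``Surface code error correction on a defective lattice,'' \emph{New J. Phys.}, vol.~19, 023050, 2017.

\bibitem{Auger} J.~M. Auger, H.~Anwar, M.~Gimeno-Segovia, T.~M. Stace, and D.~E. Browne, ``Fault-tolerance thresholds for the surface code with fabrication errors,'' \emph{Phys. Rev. A}, vol.~96, 042316, 2017.

\bibitem{LUCI} D.~M. Debroy \emph{et al.}, ``LUCI in the surface code with dropouts,'' \emph{Quantum}, vol.~9, 1936, 2025.

\bibitem{Snakes} C.~Leroux and J.~K. Iverson, ``Snakes and ladders: Adapting the surface code to defects,'' \emph{PRX Quantum}, vol.~6, 040302, 2025.

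\bibitem{Drouet} J.~M. Drouet \emph{et al.}, ``Error correction on an array of superconducting qubits with defective components,'' arXiv:2607.12118, 2026.

\bibitem{Bombin} H.~Bomb\'in, ``Resilience to time-correlated noise in quantum computation,'' \emph{Phys. Rev. X}, vol.~6, 041034, 2016.

\bibitem{SBB} A.~Strikis, S.~C. Benjamin, and B.~J. Brown, ``Quantum computing is scalable on a planar array of qubits with fabrication defects,'' \emph{Phys. Rev. Applied}, vol.~19, 064081, 2023.

\bibitem{GE} J.~W. Greene and A.~El Gamal, ``Configuration of VLSI arrays in the presence of defects,'' \emph{J. ACM}, vol.~31, 1984.

\bibitem{Kak} C.~Kaklamanis \emph{et al.}, ``Asymptotically tight bounds for computing with faulty arrays of processors,'' in \emph{Proc. IEEE FOCS}, 1990.

\bibitem{CMS} R.~Cole, B.~Maggs, and R.~Sitaraman, ``Multi-scale self-simulation: A technique for reconfiguring arrays with faults,'' in \emph{Proc. ACM STOC}, 1993.

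\bibitem{RBH} R.~Raussendorf, S.~Bravyi, and J.~Harrington, ``Long-range quantum entanglement in noisy cluster states,'' \emph{Phys. Rev. A}, vol.~71, 062313, 2005.

\bibitem{CK} S.~H. Choe and R.~K\"onig, ``How to fault-tolerantly realize any quantum circuit with local operations,'' arXiv:2402.13863, 2024.

\bibitem{Per} S.~Perseguers \emph{et al.}, ``One-shot entanglement generation over large distances in noisy quantum networks,'' \emph{Phys. Rev. A}, vol.~78, 062324, 2008.

\bibitem{HK} D.~Harley and R.~K\"onig, ``Fault-tolerant one-shot entanglement generation with constant-sized quantum devices in the plane,'' arXiv:2604.05870, 2026.

\bibitem{Grim} G.~Grimmett, \emph{Percolation}, 2nd~ed. Springer, 1999.

\bibitem{BGKT} S.~Bravyi, D.~Gosset, R.~K\"onig, and M.~Tomamichel, ``Quantum advantage with noisy shallow circuits,'' \emph{Nature Phys.}, vol.~16, 2020.

\bibitem{Gacs} P.~G\'acs, ``Reliable computation with cellular automata,'' \emph{J. Comput. Syst. Sci.}, vol.~32, 1986.

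\bibitem{DRS} B.~Durand, A.~Romashchenko, and A.~Shen, ``Fixed-point tile sets and their applications,'' \emph{J. Comput. Syst. Sci.}, vol.~78, 2012.

\bibitem{BH} S.~Bravyi and J.~Haah, ``Quantum self-correction in the 3D cubic code model,'' \emph{Phys. Rev. Lett.}, vol.~111, 200501, 2013.

\bibitem{HNP} Z.~He, Q.~T. Nguyen, and C.~A. Pattison, ``Composable quantum fault tolerance,'' arXiv preprint, 2025.

\bibitem{KL} E.~Knill and R.~Laflamme, ``Concatenated quantum codes,'' arXiv:quant-ph/9608012, 1996.

\bibitem{GC} D.~Gottesman and I.~L. Chuang, ``Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations,'' \emph{Nature}, vol.~402, 1999.

\bibitem{Fowler} A.~G. Fowler, ``Proof of finite surface code threshold for matching,'' \emph{Phys. Rev. Lett.}, vol.~109, 180502, 2012.

\bibitem{Got14} D.~Gottesman, ``Fault-tolerant quantum computation with constant overhead,'' \emph{Quantum Inf. Comput.}, vol.~14, 2014.

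\bibitem{KST} L.~K\"ohler-Schindler and V.~Tassion, ``Crossing probabilities for planar percolation,'' \emph{Duke Math. J.}, vol.~172, 2023.

\bibitem{AC} P.~Aliferis and A.~W. Cross, ``Subsystem fault tolerance with the Bacon--Shor code,'' \emph{Phys. Rev. Lett.}, vol.~98, 220502, 2007.

\bibitem{Knill} E.~Knill, ``Quantum computing with realistically noisy devices,'' \emph{Nature}, vol.~434, 2005.

\bibitem{AGP} P.~Aliferis, D.~Gottesman, and J.~Preskill, ``Quantum accuracy threshold for concatenated distance-3 codes,'' \emph{Quantum Inf. Comput.}, vol.~6, 2006.

\end{thebibliography}

\end{document}
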